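\documentclass[prl,twocolumn,amsmath,amssymb]{revtex4}

\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newcommand{\tr}{{\rm Tr}}
\newcommand{\ii}{{\rm i}}
\newcommand{\ee}{{\rm e}}
\newcommand{\nn}{\nonumber\\}
\newcommand{\ket}[1]{| #1 \rangle}
\newcommand{\bra}[1]{\langle #1 |}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Res}{\mathop{\rm Res}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{quoted}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title{Nearly projective mutually unbiased measurements in every finite dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kalev and Gour showed that every $d$-dimensional Hilbert space carries $d+1$ mutually unbiased measurements, and asked how close these can come to mutually unbiased bases. Closeness is measured by an efficiency parameter $\kappa\leq1$, for which their explicit construction gives $1/d+2/d^2$. We construct, for every $d\geq2$, a complete set with $\kappa=1/d+(d-1)(\sqrt{d^2+4}-2)/d^2>1-2/d$. The measurements are exactly unbiased. One of them is a slightly noisy basis measurement, and the other $d$ have elements of rank two. The proof combines an identity for the double sine function with the recent work of Radchenko and Wheeler on the Stark conjecture. In dimension six we give a closed-form solution, independent of that work, with $\kappa=(5\sqrt{10}-2)/18\approx0.767$.
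\end{abstract}

\maketitle

Two orthonormal bases of a $d$-dimensional Hilbert space are unbiased when every transition probability between them equals $1/d$. No more than $d+1$ bases can be pairwise unbiased, and such complete sets of mutually unbiased bases (MUB) exist when $d$ is a prime power~\cite{ivanovic81,wootters89}. No complete set is known in any other dimension~\cite{review}. According to recent computer-assisted proofs, dimension six admits only three MUB~\cite{openai26,wuttig26}.

Kalev and Gour~\cite{kalev14} kept the unbiasedness and dropped the requirement that the measurements be projective. Complete sets of their mutually unbiased measurements (MUM) exist in all dimensions. They are used in entanglement detection~\cite{chen14} and in state estimation~\cite{butucea26}, and they are examples of conical designs~\cite{graydon16}. Their quality is set by an efficiency parameter $\kappa$, which runs from $1/d$ for trivial measurements to $1$ for MUB. For instance, the optimal estimation rates of Ref.~\cite{butucea26} carry over to arbitrary dimension provided that complete sets with $\kappa\sim1$ are available.

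It is therefore important to know how large $\kappa$ can be. The Gell-Mann construction of Ref.~\cite{kalev14} gives $\kappa=1/d+2/d^2$. MUM of larger purity were studied in Ref.~\cite{salehi21}, but we have found no construction in the literature that keeps the efficiency of a complete set away from zero in all dimensions. Symmetric informationally complete measurements (SICs), whose existence in all dimensions was recently established~\cite{rw2,afk25}, do not directly give one. All overlaps in a SIC equal $1/(d+1)$, whereas the elements within one efficient MUM must have overlaps much smaller than $1/d$.

In this work we construct complete sets of MUM with $\kappa>1-2/d$ in every dimension. We first reduce the problem to the existence of a single vector. We then obtain this vector as a Galois conjugate of a list of values of the double sine function.

We begin by recalling the definition~\cite{kalev14}.
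\begin{definition}
Measurements ${\cal P}^{(b)}=\{P^{(b)}_n\}$, each consisting of $d$ positive operators that sum to the identity, are MUM with efficiency $\kappa$ if $\tr (P^{(b)}_n)=1$ and
\begin{equation}\label{mum}
\tr (P^{(b)}_n P^{(b')}_{n'})=\frac1d+\delta_{b,b'}\,\frac{\kappa d-1}{d-1}\Bigl(\delta_{n,n'}-\frac1d\Bigr).
\end{equation}
A set of $d+1$ such measurements is called complete.
\end{definition}
Thus $\kappa$ is the purity of each element. Two elements of the same measurement have overlap $(1-\kappa)/(d-1)$, and elements of different measurements have overlap $1/d$.

Fix $d\geq2$ and an orthonormal basis $\ket{x}$, $x\in\ZZ_d$. Let
\begin{equation}\label{eps}
\eps=\frac{d+\sqrt{d^2+4}}2,\qquad\text{so that}\quad \eps-\frac1\eps=d.
\end{equation}
For a vector with components $v(x)$ and for $a,c\in\ZZ_d$, define
\begin{equation}\label{corr}
C(a,c)=\sum_{x\in\ZZ_d}v(x+a)\,v(x+c)\,\overline{v(x)}\;\overline{v(x+a+c)}.
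\end{equation}

\begin{lemma}\label{lm:1}
For every $d\geq2$ there is a vector $v$ with $|v(0)|^2=1/\eps$ and $|v(x)|=1$ for $x\neq0$, such that $C(a,c)=0$ whenever $a\neq0$ and $c\neq0$.
\end{lemma}
The proof is in the Supplementary Information. Its one deep ingredient is a consequence of the Stark conjecture for real quadratic fields, which Radchenko and Wheeler proved in recent preprints~\cite{rw1,rw2}. We state that consequence as Theorem~A and use it without reproving it.

Given such a vector, put
\begin{equation}
\ket{v_{b,n}}=\sum_{x\in\ZZ_d}\ee^{2\pi\ii nx/d}\,v(x-b)\ket{x},\qquad b,n\in\ZZ_d,
\end{equation}
and define the $d(d+1)$ operators
\begin{align}
P^{(b)}_n&=\frac1d\Bigl[\ket{v_{b,n}}\bra{v_{b,n}}+\Bigl(1-\frac1\eps\Bigr)\ket{b}\bra{b}\Bigr],\label{Pb}\\
P^{(\infty)}_n&=\eta\ket{n}\bra{n}+\frac{1-\eta}d,\label{Pinf}
\end{align}
where $\eta>0$ is fixed by
\begin{equation}\label{eta}
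d\,\eta^2=d-2+\frac2\eps=\sqrt{d^2+4}-2.
\end{equation}

\begin{theorem}\label{tm:1}
For every $d\geq2$, the operators of Eqs.~(\ref{Pb}) and~(\ref{Pinf}) form a complete set of $d+1$ MUM with efficiency
\begin{equation}\label{kappa}
\kappa_d=\frac1d+\frac{(d-1)\bigl(\sqrt{d^2+4}-2\bigr)}{d^2}>1-\frac2d .
\end{equation}
The elements of the $d$ measurements with $b\in\ZZ_d$ have rank two.
\end{theorem}
\begin{proof}
Since $\eps>1$, we have $0<\eta<1$. Hence all the operators are positive, and those of Eq.~(\ref{Pb}) have rank two. The second term in Eq.~(\ref{Pb}) makes up for the one small component of $\ket{v_{b,n}}$, so that
\begin{align}
\bra{x}P^{(b)}_n\ket{x}&=\frac1d,\nn
\bra{x}P^{(b)}_n\ket{y}&=\frac1d\,\ee^{2\pi\ii n(x-y)/d}\,v(x-b)\overline{v(y-b)}
\end{align}
for $x\neq y$. It follows that $\tr(P^{(b)}_n)=1$, that $\sum_nP^{(b)}_n=1$, and that $\tr(P^{(b)}_nP^{(\infty)}_{n'})=1/d$. The first two properties are evident for $b=\infty$.

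For $b,b'\in\ZZ_d$ we group the off-diagonal entries according to $a=x-y$ and find
\begin{equation}
\tr(P^{(b)}_nP^{(b')}_{n'})=\frac1d+\frac1{d^2}\sum_{a\neq0}\ee^{2\pi\ii(n-n')a/d}\,C(a,b-b').
\end{equation}
If $b\neq b'$, the sum vanishes by Lemma~\ref{lm:1}. If $b=b'$, we use that for $a\neq0$
\begin{equation}
C(a,0)=\sum_x|v(x+a)|^2|v(x)|^2=d-2+\frac2\eps=d\,\eta^2 .
\end{equation}
This gives
\begin{equation}
\tr(P^{(b)}_nP^{(b)}_{n'})=\frac1d+\eta^2\Bigl(\delta_{n,n'}-\frac1d\Bigr),
\end{equation}
and Eq.~(\ref{Pinf}) gives the same expression for $b=\infty$. Therefore Eq.~(\ref{mum}) holds with $\kappa=1/d+(d-1)\eta^2/d=\kappa_d$. Finally, $d\,\eta^2>d-2$ implies $\kappa_d>1-2/d+2/d^2$.
\end{proof}

Mixing all the elements with $1/d$ produces every efficiency in the interval $(1/d,\kappa_d]$. For $d=6$, $10$ and $100$, Eq.~(\ref{kappa}) gives approximately $0.767$, $0.838$ and $0.980$, while the Gell-Mann values are $0.222$, $0.120$ and $0.010$. In prime-power dimensions MUB are, of course, better still.

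Dimension six was singled out in Ref.~\cite{kalev14}. In the Supplementary Information we write down $v$ for this case and verify Lemma~\ref{lm:1} directly, without Theorem~A. The complete sets of MUM, with the trivial one included, form a compact set, so a largest efficiency $\kappa_{\max}$ exists. For $d=6$ we obtain
\begin{equation}
\frac{5\sqrt{10}-2}{18}\leq\kappa_{\max}<1,
\end{equation}
where the strict upper bound is the nonexistence of seven MUB~\cite{openai26,wuttig26}.

Several ingredients of the construction come from earlier work. Generating MUB by shifting and modulating one vector goes back to Alltop's cubic sequences~\cite{alltop80,klap04}, which satisfy $C(a,c)=0$ with all $|v(x)|=1$ in prime dimensions $d\geq5$. The unit $\eps$ appears in Izumi's equations for the Haagerup--Izumi fusion categories~\cite{izumi01}. Evans and Gannon~\cite{evans11} wrote solutions of those equations in terms of a single sequence of phases, and this suggested Lemma~\ref{lm:1} to us. For odd $d$, Huang~\cite{huang26} and Gannon, Schopieray and Yadav~\cite{gsy26} solved the equations over the complex numbers, without the unitarity condition, using the double sine function. The identity in Lemma~\ref{lm:2} below plays the role of their quadratic equation, and we claim no priority for it when $d$ is odd. Our proof of it covers both parities at once. The passage from a real solution to a Hermitian one by Galois conjugation is the method developed for SICs by Kopp~\cite{kopp21} and by Appleby, Flammia and Kopp~\cite{afk25}. Our contribution is the construction of complete sets of MUM from these ingredients.

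The large efficiency has direct consequences. In the linear inversion formula of Ref.~\cite{kalev14}, the reconstruction operators carry the factor $(d-1)/(\kappa d-1)$. This factor equals $1$ for MUB and $d(d-1)/2$ for the Gell-Mann construction. Here it equals $\eta^{-2}=1+2/d+O(d^{-2})$.

Complementarity is recovered as well. Let $H({\cal P},\rho)$ be the Shannon entropy of the outcomes of ${\cal P}$ in the state $\rho$, and let $\Delta{\cal P}=\min_\rho H({\cal P},\rho)$. To separate complementarity from the noise of the individual measurements, Kalev and Gour introduced
\begin{equation}
\upsilon=\frac1{d+1}\sum_{b}\bigl[H({\cal P}^{(b)},\rho)-\Delta{\cal P}^{(b)}\bigr],
\end{equation}
and studied it numerically in dimension six. A complete set of MUB obeys $\upsilon\geq\ln\frac{d+1}2$.

\begin{theorem}\label{tm:2}
In every dimension and for every state, the MUM of Theorem~\ref{tm:1} satisfy
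\begin{equation}\label{ups}
\upsilon\geq\ln\frac{d+1}2-\frac2d\ln\frac{\ee\,d^2}2 .
\end{equation}
\end{theorem}
The short proof is in the Supplementary Information. The bound differs from the one for MUB by a term that vanishes as $d\to\infty$.

To conclude, every finite dimension admits $d+1$ exactly unbiased measurements whose purity is within $2/d$ of that of MUB. Any obstruction to complete sets of MUB therefore costs at most this much efficiency. We do not know whether the order $1/d$ is optimal when $d$ is not a prime power, and the value of $\kappa_{\max}$ in dimension six remains open.

\clearpage
\onecolumngrid
\begin{center}
{\large\textbf{Supplementary Information}}
\end{center}

\appendix

\section{A four-term identity for the double sine function}

We use the double sine function $S(z|\omega_1,\omega_2)=\Gamma_2(\omega_1+\omega_2-z)/\Gamma_2(z)$, where $\Gamma_2$ is the Barnes double gamma function, together with the polynomial
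\begin{equation}
B(z|\omega_1,\omega_2)=\frac{z^2-(\omega_1+\omega_2)z}{\omega_1\omega_2}+\frac{\omega_1^2+3\omega_1\omega_2+\omega_2^2}{6\omega_1\omega_2}.
\end{equation}
Both are symmetric in $\omega_1,\omega_2$, and both are unchanged when all three arguments are multiplied by the same positive number. For $\omega_1,\omega_2>0$ the following properties are standard~\cite{shintani77,ruijsenaars97,kurokawa03}.
\begin{itemize}
\item[(i)] $S$ is meromorphic in $z$. Its zeros are the points $-m\omega_1-n\omega_2$ with integers $m,n\geq0$, and its poles are the points $m\omega_1+n\omega_2$ with integers $m,n\geq1$.
\item[(ii)] $S(z+\omega_1)=S(z)/[2\sin(\pi z/\omega_2)]$ and $S(z+\omega_2)=S(z)/[2\sin(\pi z/\omega_1)]$.
\item[(iii)] $S(z)S(\omega_1+\omega_2-z)=1$ and $S(\omega_1)=\sqrt{\omega_2/\omega_1}$.
\item[(iv)] $S(z)\,\ee^{\mp\ii\pi B(z)/2}\to1$ as ${\rm Im}\,z\to\pm\infty$, uniformly for bounded ${\rm Re}\,z$.
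\end{itemize}

We choose the periods
\begin{equation}
\omega_1=1+\frac1\eps,\qquad\omega_2=1+\eps,
\end{equation}
which satisfy
\begin{equation}\label{periods}
\omega_2-\omega_1=d,\qquad\frac1{\omega_1}+\frac1{\omega_2}=1,\qquad\frac{\omega_2}{\omega_1}=\eps .
\end{equation}
Since $d^2+4$ is not a square, $\omega_1$ is irrational. Each point of $\Lambda=\ZZ+\ZZ\omega_1$ is therefore uniquely of the form $x+\ell\omega_1$ with integers $x$ and $\ell$. We call $\ell$ its \emph{level}. Both periods have level $1$. By (i), the poles of $S$ have level at least $2$, and its zeros have negative level except for $z=0$. Hence
\begin{equation}
s(x)=S(\omega_1+x|\omega_1,\omega_2),\qquad x\in\ZZ,
\end{equation}
is finite and nonzero. By (ii), $S(z+\omega_2)/S(z+\omega_1)=\sin(\pi z/\omega_2)/\sin(\pi z/\omega_1)$. Together with Eq.~(\ref{periods}) and (iii), this gives
\begin{equation}\label{quasi}
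s(x+d)=(-1)^{x+1}s(x)\quad(x\neq0),\qquad s(0)=\sqrt\eps,\qquad s(d)=\frac1{\sqrt\eps}.
\end{equation}
Let $w(x)=-\eps$ when $d$ divides $x$, and $w(x)=1$ otherwise.

\begin{lemma}\label{lm:2}
For all integers $a,c$ with $1\leq a,c\leq d-1$,
\begin{equation}\label{fourterm}
\sum_{x=1}^d w(x+a)\,w(x+c)\,\frac{s(x+a)\,s(x+c)}{s(x)\,s(x+a+c)}=0 .
\end{equation}
\end{lemma}

\begin{proof}
We show that a combination of three finite differences vanishes identically, and then take residues. Put
\begin{equation}
g(z)=\frac{S(z+a)S(z+c)}{S(z)S(z+a+c)},\qquad G(x)=g(\omega_1+x)=\frac{s(x+a)s(x+c)}{s(x)s(x+a+c)} .
\end{equation}
All poles of $g$ lie in $\Lambda$. None has level $1$, and those of level $0$ are among $0$ and $-a-c$. By (iv), $g$ tends to the constants $g_\pm=\exp[\mp\ii\pi ac/(\omega_1\omega_2)]$ as ${\rm Im}\,z\to\pm\infty$. Define
\begin{equation}
F_0(z)=g(z+\omega_1)\cot\pi z,\qquad F_1(z)=g(z)\cot\frac{\pi(z+c)}{\omega_1},\qquad F_2(z)=g(z)\cot\frac{\pi(z+a)}{\omega_2},
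\end{equation}
and write $(D_\omega F)(z)=F(z+\omega)-F(z)$. We claim that
\begin{equation}\label{diff}
D_dF_0+D_{\omega_1}F_1-D_{\omega_2}F_2=0 .
\end{equation}

To see this, let $\xi=\pi z/\omega_1$, $\zeta=-\pi z/\omega_2$, $\alpha=\pi a/\omega_1$ and $\gamma=\pi c/\omega_1$. By Eq.~(\ref{periods}) we have $\xi-\zeta=\pi z$, $\pi a/\omega_2=\pi a-\alpha$ and $\pi c/\omega_2=\pi c-\gamma$. Property (ii) and the identity
\begin{equation}
\sin\xi\,\sin(\xi+\alpha+\gamma)-\sin(\xi+\alpha)\sin(\xi+\gamma)=-\sin\alpha\sin\gamma
\end{equation}
then give
\begin{equation}
D_{\omega_2}g=-\frac{g\,\sin\alpha\sin\gamma}{\sin(\xi+\alpha)\sin(\xi+\gamma)},\qquad
D_{\omega_1}g=-\frac{g\,\sin\alpha\sin\gamma}{\sin(\zeta+\alpha)\sin(\zeta+\gamma)} .
\end{equation}
The left-hand side of Eq.~(\ref{diff}) equals
\begin{equation}
(D_{\omega_2}g)\bigl[\cot(\xi-\zeta)+\cot(\zeta+\alpha)\bigr]-(D_{\omega_1}g)\bigl[\cot(\xi-\zeta)-\cot(\xi+\gamma)\bigr].
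\end{equation}
By the addition formula for the sine, each of these two products equals
\begin{equation}
-\frac{g\,\sin\alpha\sin\gamma}{\sin(\xi-\zeta)\sin(\zeta+\alpha)\sin(\xi+\gamma)} .
\end{equation}
This proves Eq.~(\ref{diff}).

Next, for $p\in\Lambda$ let $L(p)=1$ if $p$ has negative level or is an integer $\leq0$, and let $L(p)=0$ otherwise. Consider the linear functional
\begin{equation}
I[f]=\lim_{T\to\infty}\frac1{2\pi\ii}\int_{1/2-\ii T}^{1/2+\ii T}f(z)\,dz+\sum_p\bigl[L(p)-{\bf 1}_{p<1/2}\bigr]\Res_{p}f .
\end{equation}
It amounts to integration along a contour that has the poles with $L(p)=1$ on its left and the others on its right. Note that $1/2\notin\Lambda$. The poles of the functions in Eq.~(\ref{diff}) lie in $\ZZ$ and in finitely many $\Lambda$-translates of the sets $\pm\{m\omega_1+n\omega_2\,|\,m,n\geq0\}$. In each translate, a point and its level tend to $\pm\infty$ together, so the sum over $p$ is finite.

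Each $F_j$ tends to $\mp\ii g_\pm$ as ${\rm Im}\,z\to\pm\infty$, uniformly in vertical strips. Applying the residue theorem to a rectangle with vertical sides at $1/2$ and $1/2+\omega$, we find for each of the three terms of Eq.~(\ref{diff})
\begin{equation}\label{rect}
I[D_\omega F]=\sum_p\bigl[L(p-\omega)-L(p)\bigr]\Res_pF-\frac{\omega}{2\pi}(g_++g_-).
\end{equation}
The last terms cancel in Eq.~(\ref{diff}), because $d+\omega_1-\omega_2=0$. It remains to identify the poles with $L(p-\omega)\neq L(p)$.

For $F_0$, the shift by $d$ preserves the level. Only $p=1,\ldots,d$ contribute, with residues $G(p)/\pi$.

For $F_1$ and $F_2$, the shift lowers the level by one, so only poles of level $0$ or $1$ can contribute. The poles of level $0$ are among $0$, $-a$, $-c$ and $-a-c$. For these, $L(p)=L(p-\omega)=1$. The only pole of level $1$ comes from the cotangent, and it has $L(p)=0$ and $L(p-\omega)=1$. For $F_1$ it is $p=\omega_1-c$, with residue $\omega_1G(-c)/\pi$. For $F_2$ it is $p=\omega_2-a=\omega_1+d-a$, with residue $\omega_2G(d-a)/\pi$.

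Applying $I$ to Eq.~(\ref{diff}) therefore yields
\begin{equation}\label{res}
\sum_{x=1}^dG(x)+\omega_1G(-c)-\omega_2G(d-a)=0 .
\end{equation}
If $a\neq c$, Eq.~(\ref{quasi}) gives $G(-c)=-\eps\,G(d-c)$, and hence $\omega_1G(-c)=-\omega_2G(d-c)$. In Eq.~(\ref{res}) each of $G(d-a)$ and $G(d-c)$ then has total coefficient $1-\omega_2=-\eps$. If $a=c$, Eq.~(\ref{quasi}) gives $G(-a)=\eps^2G(d-a)$, and the total coefficient of $G(d-a)$ is $1+\eps^2\omega_1-\omega_2=\eps^2$. In both cases Eq.~(\ref{res}) is Eq.~(\ref{fourterm}).
\end{proof}

\section{Proof of Lemma~1}

The numbers $s(x)$ are real, whereas Lemma~\ref{lm:1} asks for phases. We pass from the former to the latter with a Galois automorphism.

For ${\rm Im}\,\tau>0$ let $\varpi(z,\tau)=\prod_{j\geq0}(1-\ee^{2\pi\ii(z+j\tau)})$. This function has period $1$ in each argument. For $r\in\QQ^2\setminus\ZZ^2$ and $M\in{\rm SL}_2(\ZZ)$ with $(M-1)r\in\ZZ^2$, the Shintani--Faddeev cocycle~\cite{kopp24,afk25} is
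\begin{equation}
\Sigma^r_M(\tau)=\frac{\varpi(r_2\,M\tau-r_1,\,M\tau)}{\varpi(r_2\,\tau-r_1,\,\tau)},\qquad M\tau=\frac{M_{11}\tau+M_{12}}{M_{21}\tau+M_{22}} .
\end{equation}
It continues meromorphically across the real points $\tau$ with $M_{21}\tau+M_{22}>0$. We quote the following result.

\begin{quoted}
Let $r$ and $M$ be as above, and let $\tau_0$ be a real quadratic irrational with $M\tau_0=\tau_0$ and $M_{21}\tau_0+M_{22}>0$. Then $\Sigma^r_M(\tau_0)$ is algebraic. Moreover, $|\sigma(\Sigma^r_M(\tau_0))|=1$ for every automorphism $\sigma$ of $\overline\QQ$ that acts nontrivially on $\QQ(\tau_0)$.
\end{quoted}

Appleby, Flammia and Kopp~\cite[Theorem~2.20]{afk25}, building on Ref.~\cite{kopp24}, derived this statement from the order-one abelian Stark conjecture for real quadratic fields. Radchenko and Wheeler proved that the Stark invariants are algebraic~\cite{rw1}, and then that they are units with the Galois action that the conjecture predicts~\cite{rw2}. The same input underlies the existence proof for SICs; see the account in Ref.~\cite{varadarajan26}.

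\begin{lemma}\label{lm:3}
Let $\sigma$ be an automorphism of $\overline\QQ$ with $\sigma(\eps)=-1/\eps$. For $1\leq x\leq d-1$, the number $s(x)$ is algebraic and $|\sigma(s(x))|=1$.
\end{lemma}

\begin{proof}
Take
\begin{equation}
M=\begin{pmatrix}d^2+1&d\\d&1\end{pmatrix},\qquad r=\Bigl(\frac xd-1,\;\frac xd\Bigr),\qquad z(\tau)=r_2\tau-r_1=1+\frac xd(\tau-1).
\end{equation}
Then $\det M=1$, $M\equiv1\pmod d$ and $r\notin\ZZ^2$. We have $M\tau=d+\tau'$, where $\tau'=\tau/(d\tau+1)$. Since $d\eps+1=\eps^2>0$, the point $\tau=\eps$ has $\tau'=1/\eps$ and is fixed by $M$. Thus Theorem~A applies to $\Sigma^r_M(\eps)$.

The function $S(z|1,\tau)$ is jointly meromorphic for $\tau\notin(-\infty,0]$. For ${\rm Im}\,\tau>0$ it has Shintani's product representation~\cite{shintani77} (see also Sec.~2.3 of Ref.~\cite{rw1})
\begin{equation}\label{product}
S(z|1,\tau)=\ee^{\ii\pi B(z|1,\tau)/2}\,\frac{\varpi(z,\tau)}{\varpi\bigl((z-1)/\tau,\,-1/\tau\bigr)} .
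\end{equation}
We apply it at $(z(\tau),\tau)$ and at $(z(\tau'),\tau')$. The two denominators are equal, because
\begin{equation}
-\frac1{\tau'}=-\frac1\tau-d,\qquad\frac{z(\tau')-1}{\tau'}=\frac{z(\tau)-1}\tau-x .
\end{equation}
Also $z(M\tau)=z(\tau')+x$. Hence
\begin{equation}
\Sigma^r_M(\tau)=\frac{\varpi(z(\tau'),\tau')}{\varpi(z(\tau),\tau)}
=\ee^{\ii\pi[B(z(\tau)|1,\tau)-B(z(\tau')|1,\tau')]/2}\;\frac{S(z(\tau')|1,\tau')}{S(z(\tau)|1,\tau)} .
\end{equation}

We now continue this to $\tau=\eps$, where both double sines are regular and nonzero. Since $1/\omega_1=(\eps-1)/d$, homogeneity gives $S(z(\eps)|1,\eps)=s(x)$. Next, $\eps\,z(1/\eps)=1+\eps-z(\eps)$. Homogeneity and (iii) then give $S(z(1/\eps)|1,1/\eps)=1/s(x)$. The two values of $B$ coincide, because $B(z|1,\eps)$ is invariant under $z\mapsto1+\eps-z$. Therefore
\begin{equation}
\Sigma^r_M(\eps)=s(x)^{-2},
\end{equation}
and the claim follows from Theorem~A.
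\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:1}]
We first remove the sign in Eq.~(\ref{quasi}). The root of unity
\begin{equation}\label{chirp}
h(x)=\exp\frac{\ii\pi\,x(x+2-d)}{2d}
\end{equation}
satisfies
\begin{equation}\label{chirpprop}
h(x+d)=(-1)^{x+1}h(x),\qquad h(d)=-1,\qquad\frac{h(x+a)h(x+c)}{h(x)h(x+a+c)}=\ee^{-\ii\pi ac/d}.
\end{equation}
Hence $t(x)=h(x)s(x)$ has period $d$ on the positive integers. We regard it as a function on $\ZZ_d$, with $t(0)=h(d)s(d)=-1/\sqrt\eps$. The last ratio in Eq.~(\ref{chirpprop}) does not depend on $x$, so Lemma~\ref{lm:2} becomes
\begin{equation}\label{ghost}
\sum_{x\in\ZZ_d}\frac{w(x+a)t(x+a)\;w(x+c)t(x+c)}{t(x)\,t(x+a+c)}=0,\qquad a,c\neq0 .
\end{equation}

The conjugate of $\eps$ over $\QQ$ is $-1/\eps$, so an automorphism $\sigma$ as in Lemma~\ref{lm:3} exists. All the numbers in Eq.~(\ref{ghost}) are algebraic, and we define
\begin{equation}
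v(x)=\sigma\bigl(w(x)t(x)\bigr).
\end{equation}
For $x\neq0$, Lemma~\ref{lm:3} gives $|v(x)|=1$, because $\sigma$ maps roots of unity to roots of unity. Thus $\overline{v(x)}=1/\sigma(t(x))$. For $x=0$ we have $v(0)=\sigma(\sqrt\eps)=\pm\ii/\sqrt\eps$. Thus $|v(0)|^2=1/\eps$, and again $\overline{v(0)}=-\sigma(\sqrt\eps)=1/\sigma(t(0))$. Applying $\sigma$ to Eq.~(\ref{ghost}) now gives $C(a,c)=0$.
\end{proof}

\section{An explicit solution in dimension six}

This section uses neither the double sine function nor Theorem~A. For $d=6$ let
\begin{equation}
k=\frac1\eps=\sqrt{10}-3,\qquad p=k+\sqrt{k^2+2k},
\end{equation}
so that $k^2=1-6k$ and $p^2=2k(p+1)$. Define
\begin{equation}
X=\frac{k-1-p}4\approx-0.398,\qquad Y=\frac{k-1+p}{4\sqrt k}\approx-0.052,\qquad\mu=\frac p{2\sqrt k}\approx0.937 .
\end{equation}
The two quadratic relations give
\begin{align}
16\mu^2&=8+8p,& 16X^2&=2-6k+2p,& 16Y^2&=6+2k-8p-2kp,\nn
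8\mu Y&=2-3p-kp,& -32\mu XY&=4k-2p+2kp .\label{six}
\end{align}
Hence $\mu^2+X^2+Y^2-2\mu XY=1$, that is, $(\mu-XY)^2=(1-X^2)(1-Y^2)$. Since $\mu>XY$, the angles $\phi=\arccos X$ and $\psi=\arcsin Y$ satisfy $\sin(\phi+\psi)=\mu$. It follows that
\begin{equation}
\cos(\phi+2\psi)=X-2\mu Y,\qquad\sin(2\phi+\psi)=2\mu X-Y .
\end{equation}

With $A=\ee^{\ii(\phi+2\psi)/3}$ and $A'=\ee^{\ii(2\phi+\psi)/3}$, the vector is
\begin{equation}
\bigl(v(0),\ldots,v(5)\bigr)=\Bigl(\ii\sqrt k,\;\;\ee^{-\ii\pi/4}A,\;\;\ee^{-\ii\pi/3}A',\;\;\ee^{-\ii\pi/4},\;\;\frac1{A'},\;\;\frac{\ee^{5\ii\pi/12}}A\Bigr).
\end{equation}
The fixed phases are $h(1),\ldots,h(5)$ of Eq.~(\ref{chirp}), and the moduli are those required by Lemma~\ref{lm:1}.

Because $C(a,c)=C(c,a)=\overline{C(-a,c)}$, it is enough to consider $1\leq a\leq c\leq3$. In $C(1,3)$ and in $C(3,3)$ the six terms cancel in pairs. For the other four cases, put $E_{ac}=\ee^{\ii\pi ac/6}C(a,c)$. Then
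\begin{align}
E_{11}&=1-k+2\cos\phi+2\sqrt k\sin\psi=1-k+2X+2\sqrt k\,Y,\nn
E_{12}&=2\cos\phi-2\sqrt k\sin\psi+2\sqrt k\sin(\phi+\psi)=2X-2\sqrt k\,Y+p,\nn
E_{23}&=2\cos(2\phi+2\psi)+4\sqrt k\sin(\phi+\psi)=2-4\mu^2+2p,\nn
E_{22}&=1+k+2\cos(\phi+2\psi)+2\sqrt k\sin(2\phi+\psi)=1+k+2X-4\mu Y+2pX-2\sqrt k\,Y .
\end{align}
The first two vanish by the definitions of $X$ and $Y$, and the third vanishes by Eq.~(\ref{six}). Substituting $X$, $Y$ and $\mu Y$ into the last gives $E_{22}=(2k+2kp-p^2)/2=0$. This proves Lemma~\ref{lm:1} for $d=6$. Equations~(\ref{Pb}) and~(\ref{Pinf}) then give seven MUM with $\kappa_6=(5\sqrt{10}-2)/18$.

\section{Proof of Theorem~2}

\begin{proof}
Fix $b$, and let $\lambda$ be the largest eigenvalue of $P^{(b)}_0$. This operator has trace $1$ and purity $\kappa_d$, so $\lambda\geq\kappa_d$. In the corresponding eigenstate, the outcomes $n\neq0$ have total probability $y=1-\lambda<2/d$. Therefore
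\begin{equation}
\Delta{\cal P}^{(b)}\leq-y\ln y-(1-y)\ln(1-y)+y\ln(d-1)\leq y\ln\frac{\ee\,d}y\leq\frac2d\ln\frac{\ee\,d^2}2 ,
\end{equation}
where the last step uses that $y\ln(\ee\,d/y)$ increases for $0<y<d$. By Theorem~2 of Ref.~\cite{kalev14}, every complete set of MUM satisfies
\begin{equation}
\frac1{d+1}\sum_bH({\cal P}^{(b)},\rho)\geq\ln\frac{d+1}{1+\kappa}\geq\ln\frac{d+1}2 .
\end{equation}
Subtracting the first bound from the second gives Eq.~(\ref{ups}).
\end{proof}

\begin{thebibliography}{99}
\bibitem{ivanovic81} I. D. Ivanovi\'c, J. Phys. A {\bf 14}, 3241 (1981).
\bibitem{wootters89} W. K. Wootters and B. D. Fields, Ann. Phys. (N.Y.) {\bf 191}, 363 (1989).
\bibitem{review} D. McNulty and S. Weigert, Quantum {\bf 10}, 2051 (2026); arXiv:2410.23997.
\bibitem{openai26} OpenAI, \emph{The maximum number of mutually unbiased bases in dimension six}, preprint (2026), github.com/openai/math.
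\bibitem{wuttig26} M. C\'ardenes Wuttig and J. Tindall, arXiv:2611.06917.
\bibitem{kalev14} A. Kalev and G. Gour, New J. Phys. {\bf 16}, 053038 (2014); arXiv:1401.2706.
\bibitem{chen14} B. Chen, T. Ma, and S.-M. Fei, Phys. Rev. A {\bf 89}, 064302 (2014).
\bibitem{butucea26} C. Butucea, J. Johannes, and H. Stein, arXiv:2607.24491.
\bibitem{graydon16} M. A. Graydon and D. M. Appleby, J. Phys. A {\bf 49}, 085301 (2016).
\bibitem{salehi21} M. Salehi, S. J. Akhtarshenas, M. Sarbishaei, and H. Jaghouri, arXiv:2105.08831.
\bibitem{rw2} D. Radchenko and C. Wheeler, \emph{Stark units for real quadratic fields and reciprocity laws}, preprint (2026), www.danrad.net/papers/stark-reciprocity.pdf.
\bibitem{afk25} M. Appleby, S. T. Flammia, and G. S. Kopp, \emph{A constructive approach to Zauner's conjecture via the Stark conjectures}, arXiv:2501.03970.
\bibitem{rw1} D. Radchenko and C. Wheeler, \emph{Real quadratic fields and finite quantum dilogarithms I}, arXiv:2609.21892.
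\bibitem{alltop80} W. O. Alltop, IEEE Trans. Inf. Theory {\bf 26}, 350 (1980).
\bibitem{klap04} A. Klappenecker and M. R\"otteler, Lect. Notes Comput. Sci. {\bf 2948}, 137 (2004).
\bibitem{izumi01} M. Izumi, Rev. Math. Phys. {\bf 13}, 603 (2001).
\bibitem{evans11} D. E. Evans and T. Gannon, Commun. Math. Phys. {\bf 307}, 463 (2011).
\bibitem{huang26} T.-C. Huang, \emph{Cyclic Haagerup--Izumi fusion categories at every odd order}, arXiv:2609.15986.
\bibitem{gsy26} T. Gannon, A. Schopieray, and H. Yadav, \emph{On Haagerup--Izumi fusion categories}, arXiv:2609.25185.
\bibitem{kopp21} G. S. Kopp, Int. Math. Res. Not. {\bf 2021}, 13812 (2021).
\bibitem{shintani77} T. Shintani, J. Fac. Sci. Univ. Tokyo Sect. IA Math. {\bf 24}, 167 (1977).
\bibitem{ruijsenaars97} S. N. M. Ruijsenaars, J. Math. Phys. {\bf 38}, 1069 (1997).
\bibitem{kurokawa03} N. Kurokawa and S. Koyama, Forum Math. {\bf 15}, 839 (2003).
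\bibitem{kopp24} G. S. Kopp, \emph{The Shintani--Faddeev modular cocycle: Stark units from $q$-Pochhammer ratios}, arXiv:2411.06763.
\bibitem{varadarajan26} B. Varadarajan, arXiv:2612.04533, Sec.~1.
\end{thebibliography}

\end{document}
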